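\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\Entp}{\operatorname{Entp}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}

\allowdisplaybreaks

\begin{document}

\title[Entropy for interacting spin chains]{Voiculescu-Brown entropy for
interacting quantum spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Voiculescu-Brown entropy of the time evolution of a quantum
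spin chain is at least the entropy current carried by the Gibbs state of any
local conserved quantity. The entropy is therefore positive whenever local
conservation laws force ballistic transport at infinite temperature, and in
particular for the Heisenberg chain. We also show that Voiculescu-Brown
entropy dominates one half of a R\'enyi form of Kerr's product entropy, and we
compute both entropies for all dual-unitary circuits.
\end{abstract}

\maketitle

\section{Introduction}

Dynamical entropy was extended to $C^*$-algebras by Connes, Narnhofer, and
Thirring \cite{CNT} with quantum lattice systems in view, and a topological
counterpart based on completely positive approximation was developed by
Voiculescu \cite{Voi} and Brown \cite{Br}. These conjugacy invariants are well
understood for lattice translations, and a good deal is known for quasi-free
evolutions \cite{SV} (see \cite{NS} for a general reference and \cite{JN} for
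recent work). For the time evolution of an interacting chain such as the
Heisenberg model it has, to our knowledge, not been known whether they are
nonzero. For the Alicki-Fannes entropy \cite{AF}, which depends on the choice
of a dense subalgebra, there are upper bounds \cite{MO} and numerical evidence
of positivity in kicked chains \cite{Pro}.

The obstacle was described by Kerr in \cite{Ke}. Lower bounds for
Voiculescu-Brown entropy usually come from commutative structure inside the
system, and there may be none in sight. Kerr responded by defining a product
entropy for $C^*$-algebras with a Lip-norm, which can be estimated from below
by counting orthogonal products of unitaries, and he computed it for the shift
on $M_{p^\infty}$ and for noncommutative toral automorphisms. Kerr and Li
\cite{KL} then obtained a lower bound for the Voiculescu-Brown entropy of
toral automorphisms by locating a commutative torus in the tensor product of
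the algebra with its opposite. An interacting evolution on $M_{p^\infty}$
offers no evident subsystem of that kind.

We give two lower bounds which need no commutativity. The first concerns a
translation-invariant finite-range Hamiltonian evolution $\alpha$. Let $k$ be
a local conserved density with current $j$, and let $\sigma_\beta$ be the Gibbs
state of $k$ at inverse temperature $\beta$. We show that
$$ ht(\alpha_1) \geq \bigg|\, \beta\sigma_\beta(j) -
\int_0^\beta \sigma_\mu(j)\, d\mu \,\bigg| $$
(Theorem~\ref{T-Gibbs}). The expression on the right is known in generalized
hydrodynamics as the entropy current (see \cite{DD}). It is nonzero for some
$k$ and $\beta$ as soon as the current of one conserved density overlaps
another conserved density, which is Mazur's criterion for ballistic transport
\cite{Maz,ZNP} (Theorem~\ref{T-positive}). In particular the Heisenberg
$XYZ$ chain has positive entropy unless it degenerates to the classical Ising
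chain, and its time $t$ automorphisms for $t>0$ are then pairwise nonconjugate
(Theorem~\ref{T-XYZ}). The same method shows that the entropy of the shift
cannot be lowered by composing it with a Hamiltonian evolution or with an inner
automorphism given by a Lipschitz unitary.

As in \cite{KL} we work with two copies of the system. An approximation
through $M_N$ produces a state in which the copies share mutual information at
most $2\log N$. Near the origin this state stays close to the canonical
purification of $\sigma_\beta$, and since the latter has little entropy on long
intervals, a neighbourhood of the origin is almost decoupled from the rest of
the chain. The mutual information between the two right half-chains must then
change at twice the rate of the entropy current, which forces $N$ to grow
exponentially. For the tracial state, the description of the index of
\cite{GNVW} as a net flow of information across a cut appears in
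\cite{GPC,RWW}. The point here is that such a flow is still detected, for all
times, by approximations of a fixed accuracy.

The second bound links Kerr's products directly to completely positive
approximation. For any finite group of unitaries and any invariant trace,
Voiculescu-Brown entropy is at least half the R\'enyi growth rate, of any order
greater than one, of the time-ordered products (Theorem~\ref{T-product}). This
is sharp for dual-unitary circuits \cite{BKP}, a family of evolutions which are
in general interacting and nonintegrable (see \cite{BCP}). All of them have
Voiculescu-Brown entropy $2\log p$ and product entropy $4\log p$
(Theorem~\ref{T-dual}).

Section~\ref{S-double} contains the definitions and the passage to two copies.
In Section~\ref{S-flow} we bound entropy from below by the flow of information
across a cut. Section~\ref{S-Ham} treats Hamiltonian evolutions, and
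Section~\ref{S-product} treats product entropy and circuits.

All $C^*$-algebras, subalgebras, and completely positive maps will be unital.
We write $\Tr$ for the unnormalized trace and $\Ad u$ for the map
$a\mapsto uau^*$.

\section{Approximation entropy and the doubled system}\label{S-double}

Let $\theta$ be an automorphism of a nuclear $C^*$-algebra $A$. For a finite
set $\Omega\subset A$ and $\delta>0$ let $\rcp(\Omega,\delta)$ be the least $N$
for which there are completely positive maps $\varphi:A\to M_N$ and
$\psi:M_N\to A$ with $\|\psi\varphi(a)-a\|<\delta$ for all $a\in\Omega$. The
{\bf Voiculescu-Brown entropy} of $\theta$ is
$$ ht(\theta) = \sup_{\Omega,\delta}\,\limsup_{n\to\infty}\frac1n
\log\rcp\big(\Omega\cup\theta(\Omega)\cup\cdots\cup\theta^{n-1}(\Omega),
\delta\big) . $$
Nothing is lost by using full matrix algebras, since a finite-dimensional
$C^*$-algebra of rank $N$ sits in $M_N$ as the range of a conditional
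expectation.

Let $\sigma$ be a $\theta$-invariant state and set $\cM=\pi_\sigma(A)''$. We
suppress $\pi_\sigma$ from the notation. We define $ht_\sigma(\theta)$ in the
same way as $ht(\theta)$, except that $\psi$ may take values in $\cM$ and the
norm is replaced by $\|x\|_\sigma=\sigma(x^*x)^{1/2}$. Clearly
$$ ht_\sigma(\theta)\leq ht(\theta) \quad\text{and}\quad
ht_\sigma(\theta^t)\leq t\, ht_\sigma(\theta)\quad (t\in\mathbb{N}). $$
Lower bounds for $ht_\sigma$ also apply to the measure-theoretic completely
positive approximation entropy of \cite{Voi}, whose definition puts further
conditions on the maps.

Let $\cM$ act in standard form on $\cH$, with conjugation $J$, and let $\xi$ be
the vector in the natural cone representing $\sigma$. Every automorphism of $A$
preserving $\sigma$ is implemented by a unitary which fixes $\xi$ and commutes
with $J$ \cite{Haa}. Write $\bar{A}$ for the complex conjugate algebra, and set
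$$ \hat{A}=A\otimes\bar{A},\qquad \hat\theta=\theta\otimes\bar\theta,\qquad
\hat{u}=u\otimes\bar{u} $$
for unitaries $u\in A$. We represent $\hat{A}$ on $\cH$ by
$a\otimes\bar{b}\mapsto aJbJ$. The vector state $\hat\sigma$ of $\xi$ is
$\hat\theta$-invariant, and its marginals are $\sigma$ and its conjugate. A pair
of completely positive maps $\varphi:A\to M_N$ and $\psi:M_N\to\cM$ defines
another state on $\hat{A}$ by
\begin{equation}\label{E-omega}
\omega(a\otimes\bar{b}) = \langle\psi\varphi(a)JbJ\xi,\xi\rangle .
\end{equation}
Indeed $\omega$ is the composition of $\varphi\otimes\mathrm{id}$ with a state
on $M_N\otimes\bar{A}$.

\begin{notation}\label{N-chain}
From here to the end of Section~\ref{S-Ham} we take
$A=M_p^{\otimes\mathbb{Z}}$, with tracial state $\tau$ and right shift $\gamma$.
For $X\subset\mathbb{Z}$ we write $A_X$, $\bar{A}_X$, and $\hat{A}_X$ for the
subalgebras supported on $X$, and $E_X$ for the $\tau$-preserving conditional
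expectation onto $A_X$. Half-lines are indicated as in $A_{\geq q}$, and
$W_r=[-r,r]$. An element is {\bf local} if it lies in some $A_{W_r}$, and
{\bf Lipschitz} if $\|a-E_{W_r}(a)\|=O(\lambda^r)$ for some $\lambda<1$.
\end{notation}

The Lipschitz elements are those on which one of the Lip-norms of
\cite[Sect.~4.1]{Ke} is finite.

\begin{notation}\label{N-entropy}
For a state $\omega$ and commuting full matrix subalgebras $P$ and $Q$ we write
$S_\omega(P)$ for the von Neumann entropy of $\omega|_P$, and we set
$$ S_\omega(P|Q)=S_\omega(P\vee Q)-S_\omega(Q),\qquad
I_\omega(P:Q)=S_\omega(P)-S_\omega(P|Q). $$
For a state $\omega$ on $\hat{A}$ and a finite $X\subset\mathbb{Z}$ we put
$I_\omega(X)=I_\omega(A_X:\bar{A}_X)$.
\end{notation}

We use the following standard facts (see \cite{OP} for the first, and
\cite{AF2} and \cite[Lemma 2]{Win} for the second).
\begin{enumerate}
\item[(E1)] We have $0\leq I_\omega(P:Q)\leq 2S_\omega(P)$. Mutual information
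does not increase when the state is composed with a completely positive map on
either factor, and in particular under restriction to subalgebras.
\item[(E2)] If $P\cong M_D$ and $\|\omega-\omega'\|\leq\varepsilon$ then
$|S_\omega(P|Q)-S_{\omega'}(P|Q)|\leq\varepsilon\log D+2\sqrt\varepsilon$,
whatever the size of $Q$. The case $Q=\mathbb{C}1$ is included.
\end{enumerate}

\begin{lemma}\label{L-states}
Let $\chi>ht_\sigma(\theta)$, $r\in\mathbb{N}$, and $\delta>0$. For all
sufficiently large $n$ there is a state $\omega$ on $\hat{A}$ such that
\begin{enumerate}
\item[(1)] $I_\omega(P:Q)\leq 2\chi n$ for all full matrix subalgebras
$P\subset A$ and $Q\subset\bar{A}$,
\item[(2)] $\|(\omega\circ\hat\theta^m-\hat\sigma)|_{\hat{A}_{W_r}}\|<\delta$
for $m=0,\dots,n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be a set of matrix units for $A_{W_r}$ and let $\delta'>0$. For
large $n$ there are $N\leq e^{\chi n}$ and completely positive maps
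$\varphi:A\to M_N$ and $\psi:M_N\to\cM$ with
$\|\psi\varphi(\theta^m(a))-\theta^m(a)\|_\sigma<\delta'$ for $a\in\Omega$ and
$0\leq m<n$. Define $\omega$ by \eqref{E-omega}. By (E1) we have
$I_\omega(P:Q)\leq 2\log N$, which gives (1). For $a,b\in\Omega$ the invariance
of $\hat\sigma$ yields
$$ |(\omega\circ\hat\theta^m-\hat\sigma)(a\otimes\bar{b})| =
\big|\big\langle(\psi\varphi(\theta^m(a))-\theta^m(a))\xi,
J\theta^m(b)^*J\xi\big\rangle\big| < \delta' . $$
Thus (2) holds if $\delta'$ is small enough in terms of $\delta$, $r$, and $p$.
\end{proof}

\section{The flow of information across a cut}\label{S-flow}

\subsection{The basic inequality}

\begin{notation}\label{N-tail}
For a state $\omega$ on $\hat{A}$ and $q\in\mathbb{Z}$ we denote by
$\cI_q(\omega)$ the increasing limit of $I_\omega([q,L])$ as $L\to\infty$. For
a unitary $u\in A$ we write $\varepsilon_s(u)$ for its distance to the unitary
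group of $A_{W_s}$, and we set
$$ \eta_r(u)=\sum_{s\geq r}s\sqrt{\varepsilon_s(u)} . $$
\end{notation}

Polar decomposition gives $\varepsilon_s(u)\leq 2\|u-E_{W_s}(u)\|$, so
$\eta_r(u)\to 0$ as $r\to\infty$ when $u$ is Lipschitz. A full matrix
subalgebra of $A_{\geq q}$ can be conjugated into some $A_{[q,L]}$ by a unitary
arbitrarily close to $1$. Hence $\cI_q(\omega)$ is the supremum of
$I_\omega(P:Q)$ over all full matrix subalgebras $P\subset A_{\geq q}$ and
$Q\subset\bar{A}_{\geq q}$.

Throughout this subsection $\theta$ is an automorphism satisfying
\begin{equation}\label{E-cut}
\theta(A_{\geq 0})=uA_{\geq q}u^*
\end{equation}
for some unitary $u\in A$ and $q\in\mathbb{Z}$. We fix an integer $r>|q|$ and a
unitary $v\in A_{W_r}$ with $\|u-v\|=\varepsilon_r(u)$, and for a state
$\omega$ on $\hat{A}$ we put
$$ \Delta(\omega)=I_{\omega\circ\Ad\hat{v}}([q,r])-I_\omega([0,r]) . $$
This is a continuous function of the restriction of $\omega$ to
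$\hat{A}_{W_r}$.

\begin{lemma}\label{L-step}
There is a constant $C$, depending only on $p$, such that
$$ |\cI_0(\omega\circ\hat\theta)-\cI_0(\omega)-\Delta(\omega)|
\leq 6S_\omega(\hat{A}_{W_r})+C\eta_r(u) $$
whenever $\cI_0(\omega)$ and $\cI_0(\omega\circ\hat\theta)$ are finite.
\end{lemma}

\begin{proof}
We may assume that $\eta_r(u)$ is finite. For disjoint finite sets $X$ and $Y$
and any state on $\hat{A}$ we have
\begin{align}
I(X\cup Y)-I(Y) &= S(A_X|A_Y)+S(\bar{A}_X|\bar{A}_Y)-S(\hat{A}_X|\hat{A}_Y)
\label{E-cond} \\
&= I(X)-I(A_X:A_Y)-I(\bar{A}_X:\bar{A}_Y)+I(\hat{A}_X:\hat{A}_Y) .
\label{E-mutual}
\end{align}

We first replace $u$ by $v$. By \eqref{E-cut} and the description of $\cI_q$ as
a supremum,
$\cI_0(\omega\circ\hat\theta)=\cI_q(\omega\circ\Ad\hat{u})$. For $s\geq r$ let
$v_s\in A_{W_s}$ be a unitary nearest to $u$, with $v_r=v$, and set
$\omega_s=\omega\circ\Ad\hat{v}_s$. Then
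$\|\omega_{s+1}-\omega_s\|\leq 8\varepsilon_s(u)$. Given $L>r$, apply
\eqref{E-cond} with $X=[q,L]\cap W_{s+1}$ and $Y=[q,L]\setminus X$. The states
$\omega_s$ and $\omega_{s+1}$ agree on $\hat{A}_Y$, and $|X|\leq 2s+3$, so (E2)
gives
$$ |I_{\omega_{s+1}}([q,L])-I_{\omega_s}([q,L])|
\leq Cs\sqrt{\varepsilon_s(u)} $$
with $C$ depending only on $p$. Summing over $s\geq r$ with $L$ fixed and then
letting $L\to\infty$, we obtain
\begin{equation}\label{E-replace}
|\cI_0(\omega\circ\hat\theta)-\cI_q(\omega_r)|\leq C\eta_r(u) .
\end{equation}

Now take $Y=[r+1,L]$ and $X\subset W_r$. By (E1) each of the last three mutual
informations in \eqref{E-mutual} lies between $0$ and
$I(\hat{A}_{W_r}:\hat{A}_Y)\leq 2S(\hat{A}_{W_r})$. Therefore
$$ -4S(\hat{A}_{W_r})\leq I(X\cup Y)-I(Y)-I(X)\leq 2S(\hat{A}_{W_r}) . $$
Apply this to $\omega_r$ with $X=[q,r]$ and to $\omega$ with $X=[0,r]$. Since
$\hat{v}\in\hat{A}_{W_r}$, the quantities $I(Y)$ and $S(\hat{A}_{W_r})$ are the
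same for the two states. Subtracting and letting $L\to\infty$ gives
$$ |\cI_q(\omega_r)-\cI_0(\omega)-\Delta(\omega)|
\leq 6S_\omega(\hat{A}_{W_r}), $$
which together with \eqref{E-replace} proves the lemma.
\end{proof}

\begin{proposition}\label{P-basic}
For every $\theta$-invariant state $\sigma$ we have
$$ 2\, ht_\sigma(\theta)\geq|\Delta(\hat\sigma)|
-6S_{\hat\sigma}(\hat{A}_{W_r})-C\eta_r(u) . $$
\end{proposition}

\begin{proof}
Let $\chi>ht_\sigma(\theta)$ and $\varepsilon>0$. For large $n$ let $\omega$ be
as in Lemma~\ref{L-states}, and set $b_m=\cI_0(\omega\circ\hat\theta^m)$. By
part (1) of that lemma, $0\leq b_m\leq 2\chi n$ for all $m$. If $\delta$ is
small enough, independently of $n$, then part (2) and Lemma~\ref{L-step} give
$$ |b_{m+1}-b_m-\Delta(\hat\sigma)|
\leq 6S_{\hat\sigma}(\hat{A}_{W_r})+C\eta_r(u)+\varepsilon $$
for $0\leq m<n$. Summing over $m$, we get
$$ 2\chi n\geq|b_n-b_0|\geq n\big(|\Delta(\hat\sigma)|
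-6S_{\hat\sigma}(\hat{A}_{W_r})-C\eta_r(u)-\varepsilon\big) . $$
Now let $\varepsilon\to 0$ and $\chi\to ht_\sigma(\theta)$.
\end{proof}

\begin{corollary}\label{C-index}
If \eqref{E-cut} holds with $u$ Lipschitz then
$ht(\theta)\geq ht_\tau(\theta)\geq|q|\log p$.
\end{corollary}

\begin{proof}
The state $\hat\tau$ is invariant under $\Ad\hat{v}$ and is pure on $\hat{A}_X$
for every finite $X$, so that $I_{\hat\tau}(X)=2|X|\log p$. Thus
$|\Delta(\hat\tau)|=2|q|\log p$ and $S_{\hat\tau}(\hat{A}_{W_r})=0$. Let
$r\to\infty$.
\end{proof}

\subsection{Split states}

For other states we control the error term by means of the following familiar
property (cf.\ \cite{Mat}).

\begin{definition}
We call a state on $A$ {\bf split} if it is a shift-invariant factor state
which is quasi-equivalent to the tensor product of a state on $A_{<0}$ and a
state on $A_{\geq 0}$.
\end{definition}

\begin{proposition}\label{P-split}
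Let $\sigma$ be a split state and $\varepsilon>0$. Then there is an $r_0$ with
the following property. If $\theta$ preserves $\sigma$ and satisfies
\eqref{E-cut} with $q=0$, and if $r\geq r_0$ and $\eta_r(u)\leq 1$, then
$$ ht_\sigma(\theta)\geq
\big|S_{\sigma\circ\Ad u}(A_{[0,r]})-S_\sigma(A_{[0,r]})\big|-\varepsilon r . $$
\end{proposition}

\begin{proof}
Let $v$ be as above. Then $\|u-v\|\leq r^{-2}$, so by (E2) it is enough to
prove the inequality with $v$ in place of $u$. We have
\begin{align*}
\Delta(\hat\sigma) &= 2S_{\sigma\circ\Ad v}(A_{[0,r]})-2S_\sigma(A_{[0,r]}) \\
&\qquad -S_{\hat\sigma}(\hat{v}\hat{A}_{[0,r]}\hat{v}^*)
+S_{\hat\sigma}(\hat{A}_{[0,r]}) .
\end{align*}
By Proposition~\ref{P-basic} it thus suffices to show that
$S_{\hat\sigma}(P)=o(r)$, uniformly in $\theta$ and $u$, when $P$ is one of
$\hat{A}_{W_r}$, $\hat{A}_{[0,r]}$, and $\hat{v}\hat{A}_{[0,r]}\hat{v}^*$.

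Since $\sigma$ is split, $\cM$ is the tensor product of the factors generated
by the two half-chains. By the uniqueness of the standard form,
$\cH=\cH_-\otimes\cH_+$ with $\hat{A}_{\geq 0}''=1\otimes\cB(\cH_+)$. Put
$F_x=\hat{A}_{\geq x}''$. Say that a type I factor $F\subset\cB(\cH)$ is
$(D,\delta)$-good if each of $F$ and $F'$ contains a projection $e$, of rank at
most $D$ in that factor, with $\|e\xi-\xi\|\leq\delta$.

Given a small $\delta>0$, the Schmidt decomposition of $\xi$ shows that $F_0$
is $(D,\delta)$-good for some $D$ depending only on $\sigma$ and $\delta$. The
unitaries implementing $\gamma$ and $\theta$ fix $\xi$, so all of the $F_x$ are
$(D,\delta)$-good, as is
$\hat\theta(\hat{A}_{\geq 0})''=\hat{u}F_0\hat{u}^*$. It follows that
$\hat{v}F_0\hat{v}^*$ is $(D,2\delta)$-good once $4r^{-2}\leq\delta$.

For the three choices of $P$ the factor $F=P\vee F_{r+1}$ is $F_{-r}$, $F_0$,
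and $\hat{v}F_0\hat{v}^*$, respectively. In each case
$\cH=\cH_1\otimes\cH_2\otimes\cH_3$, where $F'$, $P$, and $F_{r+1}$ are the
algebras of all operators on the three tensor factors. Applying to $\xi$ the
projections in $F'$ and $F_{r+1}$ provided by goodness gives a vector within
$3\delta$ of $\xi$ whose reduced density matrix on $\cH_2$ has rank at most
$D^2$. By (E2),
$$ S_{\hat\sigma}(P)\leq 2\log D+C'(\delta r+1) $$
with $C'$ depending only on $p$. As $\delta$ was arbitrary, we are done.
\end{proof}

\section{Hamiltonian evolutions}\label{S-Ham}

Let $h\in A$ be local and self-adjoint. For local $a$ we write
$a_x=\gamma^x(a)$. The derivation $\partial(a)=i\sum_x[h_x,a]$ on the local
elements generates a strongly continuous flow $\alpha$ commuting with $\gamma$
\cite[Sect.~6.2.1]{BR}. Let $b$ be the sum of the finitely many $h_x$ which lie
in neither $A_{<0}$ nor $A_{\geq 0}$, and let $\alpha^0$ be the flow obtained
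by omitting these terms. Then $\alpha^0$ preserves both half-chains, and
$$ \alpha_t=\Ad u_t\circ\alpha^0_t,\qquad\text{where}\quad u_0=1,\quad
\frac{d}{dt}u_t=iu_t\alpha^0_t(b) . $$
In particular $\alpha_t$ satisfies \eqref{E-cut} with $u=u_t$ and $q=0$.

By the Lieb-Robinson bound (\cite{LR}, \cite[Sect.~6.2.1]{BR}) there is a
$\nu>0$, and for each local $a$ a constant $C_a$, such that
\begin{equation}\label{E-LR}
\|\alpha_t(a)-E_{W_s}(\alpha_t(a))\|\leq C_ae^{\nu|t|-s}
\end{equation}
for all $t\in\mathbb{R}$ and $s\geq 0$, and likewise for $\alpha^0$. Replacing
$\alpha^0_t(b)$ by its image under $E_{W_s}$ in the equation for $u_t$, we see
that $\varepsilon_s(u_t)\leq C_b|t|e^{\nu|t|-s}$. Thus $u_t$ is Lipschitz. As a
first consequence, Corollary~\ref{C-index} gives
$$ ht(\Ad w\circ\alpha_t\circ\gamma^q)\geq|q|\log p=ht(\gamma^q) $$
for every $t$, $q$, and Lipschitz unitary $w$, since \eqref{E-cut} holds for
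this automorphism with $u=w\gamma^q(u_t)$.

\subsection{The entropy current}

Fix an integer $R>\nu$. In this subsection and the next, $t$ tends to infinity
through the integers and $r=Rt$, so that $\eta_r(u_t)\to 0$. For an
$\alpha$-invariant state $\sigma$ we set
$$ \Sigma_t(\sigma)=S_{\sigma\circ\alpha^0_{-t}}(A_{[0,r]})
-S_\sigma(A_{[0,r]}) . $$
This is the change in the entropy of a long block when the chain is severed at
one end of the block, while transport continues undisturbed at the other end.
We therefore regard its growth rate as the {\bf entropy current} of $\sigma$.

\begin{theorem}\label{T-current}
For every $\alpha$-invariant split state $\sigma$ we have
$$ ht(\alpha_1)\geq ht_\sigma(\alpha_1)\geq
\limsup_{t\to\infty}\frac{|\Sigma_t(\sigma)|}{t} . $$
\end{theorem}

\begin{proof}
By invariance, $\sigma\circ\Ad u_t=\sigma\circ\alpha^0_{-t}$. Given
$\varepsilon>0$, Proposition~\ref{P-split} thus yields
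$t\, ht_\sigma(\alpha_1)\geq ht_\sigma(\alpha_t)\geq
|\Sigma_t(\sigma)|-\varepsilon Rt$ for all large $t$.
\end{proof}

\subsection{Gibbs states of conserved quantities}

\begin{definition}
A local self-adjoint element $k$ is a {\bf conserved density} if
$\partial(k)=j-\gamma(j)$ for some local $j$. We normalize by $\tau(j)=0$. Then
$j$ is unique and self-adjoint, and we call it the {\bf current} of $k$.
\end{definition}

Let $k$ be a conserved density with current $j$. Translating both, we may
assume that $k\in A_{[0,\ell]}$. For an interval $X$ let $K_X$ be the sum of
the $k_x$ with $[x,x+\ell]\subset X$. Then for all $n\geq\ell$ and real $t'$,
\begin{equation}\label{E-continuity}
\alpha_{t'}(K_{W_n})=K_{W_n}+\int_0^{t'}\alpha_s(j_{-n}-j_{n-\ell+1})\, ds .
\end{equation}

For a state $\rho$ on $A_X$ and a self-adjoint $G\in A_X$ we write
$$ D_X(\rho,G)=\log\Tr e^{-G}+\rho(G)-S_\rho(A_X), $$
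with the trace taken in $A_X$. This is nonnegative by the Gibbs variational
principle, and it changes by at most $2\|G-G'\|$ if $G$ is replaced by $G'$.

Let $\kappa_s=\lim_n\Ad\exp(isK_{W_n})$ be the flow generated by $k$. We recall
from \cite{Ara} and \cite[Sect.~6.2]{BR} that for each $\beta\in\mathbb{R}$
there is a unique $\beta$-KMS state $\sigma_\beta$ for $\kappa$. It is a
shift-invariant factor state, it depends weak$^*$ continuously on $\beta$, it
equals $\tau$ when $\beta=0$, and
\begin{equation}\label{E-variational}
D_X(\sigma_\beta,\beta K_X)=o(|X|)
\end{equation}
as the length of the interval $X$ tends to infinity.

\begin{lemma}\label{L-invariant}
The state $\sigma_\beta$ is split and $\alpha$-invariant.
\end{lemma}

\begin{proof}
The flow $\kappa$ is a bounded inner perturbation of a product of flows on the
two half-chains, and the latter has a product $\beta$-KMS state. Perturbing
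this state gives a quasi-equivalent $\beta$-KMS state for $\kappa$
\cite[Sect.~5.4.1]{BR}, which must be $\sigma_\beta$.

For fixed $t'$ the integrals $y_n$ in \eqref{E-continuity} form a bounded
sequence which asymptotically commutes with every element of $A$. For $a\in A$
and $s\geq 0$ Duhamel's formula gives
$$ \big\|\Ad e^{is(K_{W_n}+y_n)}(a)-\Ad e^{isK_{W_n}}(a)\big\|
\leq\int_0^s\big\|[y_n,\Ad e^{is'K_{W_n}}(a)]\big\|\, ds' , $$
and the right side tends to zero. Hence
$\alpha_{t'}\kappa_s\alpha_{-t'}=\kappa_s$, and the uniqueness of the KMS state
gives $\sigma_\beta\circ\alpha_{t'}=\sigma_\beta$.
\end{proof}

\begin{lemma}\label{L-thermo}
Let $X=[0,r]$. Suppose that for each $t$ we are given a self-adjoint $G\in A_X$
with $\|G\|=O(t)$ and states $\rho_\mu$ on $A_X$ for $\mu\in\mathbb{R}$, such
that $D_X(\rho_\mu,\mu G)=o(t)$ for each fixed $\mu$. Fix $\beta$ and
$m\in\mathbb{N}$, and put $\mu_i=i\beta/m$. Then
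$$ S_{\rho_\beta}(A_X)=|X|\log p+\beta\rho_\beta(G)
-\frac{\beta}{m}\sum_{i=1}^m\rho_{\mu_i}(G)+O(t/m)+o(t), $$
where the constant in $O(t/m)$ does not depend on $m$.
\end{lemma}

\begin{proof}
Set $\Pi(\mu)=\log\Tr e^{-\mu G}$. Since $D_X(\rho_\mu,\mu'G)\geq 0$, we have
$$ \Pi(\mu')-\Pi(\mu)\geq-(\mu'-\mu)\rho_\mu(G)-o(t) $$
for all fixed $\mu$ and $\mu'$. Using this in both directions gives
$$ -\frac{\beta}{m}\rho_{\mu_{i-1}}(G)-o(t)\leq\Pi(\mu_i)-\Pi(\mu_{i-1})
\leq-\frac{\beta}{m}\rho_{\mu_i}(G)+o(t) . $$
After summing over $i$ the two bounds differ by at most $2|\beta|\|G\|/m+o(t)$.
It remains to note that $\Pi(0)=|X|\log p$ and
$S_{\rho_\beta}(A_X)=\Pi(\beta)+\beta\rho_\beta(G)+o(t)$.
\end{proof}

\begin{proposition}\label{P-Gibbs}
We have
$$ \lim_{t\to\infty}\frac{\Sigma_t(\sigma_\beta)}{t}
=\beta\sigma_\beta(j)-\int_0^\beta\sigma_\mu(j)\, d\mu . $$
\end{proposition}

\begin{proof}
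Write $W=W_r$, $X=[0,r]$, $X^-=[-r,-1]$, and $u=u_t$. Let $v\in A_W$ be a
unitary nearest to $u$, so that $\|u-v\|\leq r^{-2}$ for large $t$. The idea is
that $\sigma_\mu\circ\Ad v$ looks on $X$ like the Gibbs state of a single
operator $G$, for all $\mu$ at once.

By \eqref{E-continuity},
$$ \alpha_{-t}(K_W)=(K_{X^-}+f^-)+(K_X+f)+O(1), $$
where
$$ f^-=-\int_0^t\alpha_{-s}(j_{-r})\, ds,\qquad
f=\int_0^t\alpha_{-s}(j_{r-\ell+1})\, ds, $$
and the bounded term consists of the $k_x$ straddling the origin. Since
$R>\nu$, \eqref{E-LR} and translation invariance show that
$\|f-E_{\geq 0}(f)\|$ and $\|f^--E_{<0}(f^-)\|$ tend to zero. Put
$$ g=\alpha^0_t(K_X+E_{\geq 0}(f))\in A_{\geq 0},\qquad
g^-=\alpha^0_t(K_{X^-}+E_{<0}(f^-))\in A_{<0} . $$
As $\Ad u^*=\alpha^0_t\circ\alpha_{-t}$, we get $v^*K_Wv=g^-+g+O(1)$. Applying
$E_W$ gives
\begin{equation}\label{E-decouple}
v^*K_Wv=G^-+G+O(1),
\end{equation}
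where $G=E_W(g)\in A_X$ and $G^-=E_W(g^-)\in A_{X^-}$ have norm $O(t)$. In
particular $(g-G)+(g^--G^-)=O(1)$. The second summand is a traceless element of
$A_{<0}$, so applying $E_{\geq 0}$ shows that $g-G=O(1)$.

Fix $\mu$ and let $\rho_\mu=\sigma_\mu\circ\Ad v$. Using the subadditivity of
entropy, then \eqref{E-decouple}, and then \eqref{E-variational}, we have
\begin{align*}
D_{X^-}(\rho_\mu,\mu G^-)+D_X(\rho_\mu,\mu G)
&\leq D_W(\rho_\mu,\mu(G^-+G)) \\
&= D_W(\sigma_\mu,\mu K_W)+O(1)=o(t) .
\end{align*}
Hence $D_X(\rho_\mu,\mu G)=o(t)$. Moreover, since $\sigma_\mu$ is
$\alpha$-invariant,
\begin{align*}
\rho_\mu(G) &= \sigma_\mu(ugu^*)+O(1)=\sigma_\mu(\alpha^0_{-t}(g))+O(1) \\
&= \sigma_\mu(K_X)+t\sigma_\mu(j)+O(1) .
\end{align*}
Apply Lemma~\ref{L-thermo} to the $\rho_\mu$ and $G$, apply it again to the
$\sigma_\mu$ and $K_X$, and subtract. By (E2) we may pass from $v$ back to $u$
at a cost of $o(1)$, and so
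$$ \frac{\Sigma_t(\sigma_\beta)}{t}=\beta\sigma_\beta(j)
-\frac{\beta}{m}\sum_{i=1}^m\sigma_{\mu_i}(j)+O(1/m)+o(1) . $$
Let $t\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{theorem}\label{T-Gibbs}
Let $k$ be a conserved density with current $j$ and Gibbs states
$\sigma_\beta$. Then for every $\beta\in\mathbb{R}$ we have
$$ ht(\alpha_1)\geq ht_{\sigma_\beta}(\alpha_1)\geq
\bigg|\,\beta\sigma_\beta(j)-\int_0^\beta\sigma_\mu(j)\, d\mu\,\bigg| . $$
\end{theorem}

\begin{proof}
Lemma~\ref{L-invariant} allows us to apply Theorem~\ref{T-current}, and
Proposition~\ref{P-Gibbs} evaluates the resulting bound.
\end{proof}

\subsection{Positive entropy and the Heisenberg chain}

For local self-adjoint elements $a$ and $a'$ we set
$$ (a,a')=\sum_{x\in\mathbb{Z}}\big(\tau(a_xa')-\tau(a)\tau(a')\big) . $$
Only finitely many terms are nonzero, and the form is symmetric.

\begin{theorem}\label{T-positive}
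The entropy $ht(\alpha_1)$ is finite and $ht(\alpha_t)=t\, ht(\alpha_1)$ for
all real $t>0$. If there are conserved densities $k$ and $k'$ such that the
current $j$ of $k$ satisfies $(j,k')\neq 0$, then $ht(\alpha_1)>0$. In this
case $ht_\sigma(\alpha_1)>0$ for some invariant Gibbs states $\sigma$
arbitrarily weak$^*$ close to $\tau$.
\end{theorem}

\begin{proof}
Let $\Omega$ be a finite set and $\delta>0$. By \eqref{E-LR} and the density of
the local elements, for large $n$ the sets $\alpha_m(\Omega)$ with $0\leq m<n$
lie within $\delta$ of $A_{W_{Rn}}$. Thus $ht(\alpha_1)\leq 2R\log p$. Given
$t,t'>0$, choose a finite set $\Omega'$ which is $\delta$-dense in the compact
set $\bigcup_{0\leq s\leq t'}\alpha_s(\Omega)$. For $0\leq m<n$ the set
$\alpha_{mt}(\Omega)$ lies within $\delta$ of $\alpha_{m't'}(\Omega')$ for some
integer $0\leq m'\leq nt/t'$. Hence $ht(\alpha_t)/t\leq ht(\alpha_{t'})/t'$,
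and equality follows by symmetry.

Let $j'$ be the current of $k'$. Since $\tau\circ\partial=0$, we have
$$ \tau((j_x-j_{x+1})k')=-\tau(k_x(j'_0-j'_1)) . $$
Multiplying by $x$ and summing over $x$ gives $(j,k')=(k,j')$. Thus
$(j,k')$ is a symmetric bilinear function of the conserved densities $k$ and
$k'$. As it is not identically zero, we may assume by polarization that
$(j,k)\neq 0$.

Local elements are analytic for $\kappa$, and $\sigma_\mu\to\tau$ as
$\mu\to 0$. For local $a$ and $a'$ the KMS condition therefore gives
\begin{align*}
\sigma_\mu([a,a']) &= \sigma_\mu\big(a'(\kappa_{i\mu}(a)-a)\big) \\
&= -\mu\sum_x\tau(a'[k_x,a])+o(\mu)=-\mu\sum_x\tau(k_x[a,a'])+o(\mu) .
\end{align*}
The traceless local element $j$ is a sum of such commutators, so
$\sigma_\mu(j)=-\mu(j,k)+o(\mu)$. Theorem~\ref{T-Gibbs} now yields
$$ ht_{\sigma_\beta}(\alpha_1)\geq\tfrac12|(j,k)|\beta^2+o(\beta^2), $$
which is positive for all small $\beta\neq 0$.
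\end{proof}

The hypothesis is a finite algebraic condition. For nearest-neighbour
interactions it can be checked by means of Reshetikhin's integrability
criterion (see \cite{GM}), which is \eqref{E-Resh} below.

\begin{proposition}\label{P-Resh}
Suppose that $h\in A_{[0,1]}$, that $E_{\{0\}}(h)$ is a scalar, and that
\begin{equation}\label{E-Resh}
[h_0+h_1,[h_0,h_1]]=\gamma(g)-g
\end{equation}
for some local $g$. Then $ht(\alpha_1)>0$ if and only if $[h_0,h_1]\neq 0$.
\end{proposition}

\begin{proof}
If the $h_x$ commute then $\alpha_t(A_{W_r})\subset A_{W_{r+1}}$ for all $t$
and $r$, and the entropy is zero. Suppose that they do not. The energy density
$h$ is conserved, with current $j=i[h_{-1},h_0]\neq 0$. By the Jacobi identity,
$[h_2,[h_0,h_1]]=-\gamma([h_{-1},[h_0,h_1]])$. Together with \eqref{E-Resh}
this shows that $\sum_x[h_x,[h_0,h_1]]$ has the form $a-\gamma(a)$ with $a$
local, so that $j$ is itself a conserved density. Finally $j\in A_{[-1,1]}$ and
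$E_{\leq 0}(j)=i[h_{-1},E_{\{0\}}(h)]=0$, so the translates of $j$ are mutually
orthogonal with respect to $\tau$. Hence $(j,j)=\tau(j^2)>0$, and
Theorem~\ref{T-positive} applies with $k=h$ and $k'=j$.
\end{proof}

\begin{theorem}\label{T-XYZ}
Let $p=2$, let $s^1,s^2,s^3$ be the Pauli matrices, and let $\alpha$ be the
evolution of the Heisenberg chain
$$ h=c_1\, s^1\otimes s^1+c_2\, s^2\otimes s^2+c_3\, s^3\otimes s^3
\in A_{[0,1]} $$
with real couplings. Then $ht(\alpha_1)>0$ if and only if at least two of the
couplings are nonzero. In that case the automorphisms $\alpha_t$ for $t>0$ are
pairwise nonconjugate.
\end{theorem}

\begin{proof}
Put $P_a=s^a\otimes s^a\in A_{[0,1]}$ and $Q_a=\gamma(P_a)$. The $P_a$ are
commuting symmetries with $P_1P_2P_3=-1$, and $Q_b$ commutes with $P_b$ and
anticommutes with the other two $P_a$. Therefore
$$ [h_0,h_1]=2\sum_{a\neq b}c_ac_bP_aQ_b . $$
The products $P_aQ_b$ are linearly independent, so this is nonzero exactly when
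at least two couplings are nonzero. With
$g=4\sum_{a\neq b}c_a^2c_bP_b$ we have
$$ [h_0,[h_0,h_1]]=4\sum_bc_b\Big(\sum_{a\neq b}c_aP_a\Big)^2Q_b
=\gamma(g)-8c_1c_2c_3\sum_bP_bQ_b , $$
and symmetrically $[h_1,[h_1,h_0]]=g-8c_1c_2c_3\sum_bP_bQ_b$. Subtracting gives
\eqref{E-Resh}, and Proposition~\ref{P-Resh} applies. The last assertion holds
because the numbers $ht(\alpha_t)=t\, ht(\alpha_1)$ are then distinct.
\end{proof}

Proposition~\ref{P-Resh} also gives positive entropy for the $SU(p)$ Heisenberg
chain, in which $h$ is the flip on $\mathbb{C}^p\otimes\mathbb{C}^p$. Here the
braid relation gives \eqref{E-Resh} with $g=2h$.

\section{Product entropy and dual-unitary circuits}\label{S-product}

\subsection{A lower bound from ordered products}

In this subsection $A$ is any nuclear $C^*$-algebra and $\sigma$ is a
$\theta$-invariant tracial state. Let $G$ be a finite group of unitaries in
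$A$, and consider the products
$$ w=g_0\,\theta(g_1)\cdots\theta^{n-1}(g_{n-1}) $$
with $g_0,\dots,g_{n-1}\in G$. We write $\mathbb{E}$ for the average over all
$|G|^n$ choices, and we let $\varrho_n$ be the average of the rank one
projections onto the vectors $w\xi$. Kerr's product entropy relative to $G$
and $\sigma$ is the growth rate of the dimension of a subspace needed to
approximate all of these vectors \cite[Sect.~5.2]{Ke}. We use a R\'enyi version
of this count.

\begin{definition}
For $s>1$ we set
$$ \Entp^s_\sigma(\theta,G)=\limsup_{n\to\infty}\frac1n\,
\frac{\log\Tr\varrho_n^s}{1-s} . $$
\end{definition}

\begin{theorem}\label{T-product}
For every finite group $G$ of unitaries and every $s>1$ we have
$$ ht(\theta)\geq ht_\sigma(\theta)\geq\tfrac12\Entp^s_\sigma(\theta,G) . $$
\end{theorem}

\begin{proof}
Let $0<\delta<1$, and let $\varphi:A\to M_N$ and $\psi:M_N\to\cM$ be completely
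positive maps with $\|\psi\varphi(a)-a\|_\sigma<\delta$ for all
$a\in\theta^m(G)$ and $0\leq m<n$. The state $\omega$ of \eqref{E-omega}
satisfies $\omega(\hat{u})=\langle\psi\varphi(u)\xi,u\xi\rangle$ for every
unitary $u$. Hence the projections
$$ Q_m=\frac{1}{|G|}\sum_{g\in G}\hat\theta^m(\hat{g})\in\hat{A} $$
satisfy $\omega(1-Q_m)\leq\delta$ for $0\leq m<n$. Consider the polynomial
$$ f(z)=\omega\big((Q_0+z(1-Q_0))\cdots(Q_{n-1}+z(1-Q_{n-1}))\big) . $$
We have $|f|\leq 1$ on the closed unit disc, $f(1)=1$, and
$0\leq f'(1)\leq\delta n$. Write $\max_{|z|=\delta}|f(z)|=\delta^c$. Hadamard's
three circles theorem gives $|f(x)|\leq x^c$ for $\delta\leq x\leq 1$, and
comparing derivatives at $1$ we get $c\leq f'(1)$. So there is a $z$ with
$|z|=\delta$ and $|f(z)|\geq\delta^{\delta n}$.

For this $z$ the factor $Q_m+z(1-Q_m)=z+(1-z)Q_m$ is a linear combination of
the $\hat\theta^m(\hat{g})$, $g\in G$, with coefficients of modulus at most
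$(1+2\delta|G|)/|G|$. Expanding the product gives
$$ \delta^{\delta n}\leq(1+2\delta|G|)^n\,
\mathbb{E}\,|\langle\psi\varphi(w)\xi,w\xi\rangle|
\leq(1+2\delta|G|)^n\,\mathbb{E}\,\|Pw\xi\| , $$
where $P$ is the projection onto $\psi(M_N)\xi$, which has rank at most $N^2$.
Set $\varepsilon=\delta\log\delta^{-1}+\log(1+2\delta|G|)$. By the
Cauchy-Schwarz and H\"older inequalities,
$$ e^{-2\varepsilon n}\leq\mathbb{E}\,\|Pw\xi\|^2=\Tr(P\varrho_n)
\leq N^{2(1-1/s)}(\Tr\varrho_n^s)^{1/s} , $$
that is,
$$ \frac{\log\Tr\varrho_n^s}{1-s}\leq 2\log N+\frac{2s\varepsilon n}{s-1} . $$
Taking $N$ minimal, dividing by $n$, and letting $n\to\infty$ and then
$\delta\to 0$, we obtain the result.
\end{proof}

\subsection{Dual-unitary circuits}

We return to $A=M_p^{\otimes\mathbb{Z}}$. A unitary $U\in M_p\otimes M_p$ is
{\bf dual-unitary} if
$$ \tau(UaU^*a')=\tau(a)\tau(a') $$
whenever $a$ and $a'$ both lie in $M_p\otimes 1$ or both lie in $1\otimes M_p$.
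This is equivalent to the condition in \cite{BKP} that $U$ remain unitary when
space and time are exchanged. For each $x\in\mathbb{Z}$ choose a dual-unitary
$U_x\in A_{[x,x+1]}$, with no translation invariance assumed. For $i=0,1$ let
$\theta_i$ be the product of the commuting automorphisms $\Ad U_x$ over
$x\equiv i\pmod 2$. We call $\theta=\theta_1\circ\theta_0$ a
{\bf dual-unitary circuit}. Both $\theta$ and $\theta^{-1}$ enlarge supports by
at most two sites on either side, and so they are Lipschitz for each Lip-norm
$L$ of \cite[Sect.~4.1]{Ke}.

The next lemma expresses the known fact that operators spread at maximal speed
in these circuits \cite{BKP,CL}.

\begin{lemma}\label{L-dual}
Let $n\geq 1$. If $a\in A_{[0,1]}$ and $y$ lies in the algebra generated by the
$\theta^m(A_{[0,1]})$ for $1\leq m\leq n$, then $\tau(ay)=\tau(a)\tau(y)$.
\end{lemma}

\begin{proof}
Set
$$ V^+_x=\{a\in A_{\leq x}:E_{<x}(a)=0\},\qquad
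V^-_x=\{a\in A_{\geq x}:E_{>x}(a)=0\} . $$
The space $V^+_x$ is spanned by products $a'a''$ with $a'\in A_{<x}$ and
$a''\in A_{\{x\}}$ traceless. If $x\equiv i\pmod 2$ then $\theta_i^{-1}$
preserves $A_{<x}$, and $E_{\leq x}(U_x^*a''U_x)=0$ by dual unitarity. Thus
$\theta_i^{-1}(V^+_x)\subset V^+_{x+1}$, and symmetrically
$\theta_i^{-1}(V^-_{x+1})\subset V^-_x$.

We may assume that $\tau(a)=0$. Then $a\in V^+_1+V^-_0$, and so
$\theta^{-n}(a)\in V^+_{2n+1}+V^-_{-2n}$. On the other hand
$\theta^{-n}(y)\in A_{[-2n+2,2n-1]}$. Hence $\tau(ay)=0$.
\end{proof}

\begin{theorem}\label{T-dual}
For every dual-unitary circuit $\theta$ we have
$$ ht(\theta)=ht_\tau(\theta)=2\log p , $$
and the product entropies of \cite{Ke} are
$\Entp_L(\theta)=\Entp_{L,\tau}(\theta)=4\log p$.
\end{theorem}

\begin{proof}
Let $G$ be the finite group generated by the Weyl unitaries at the sites $0$
and $1$. Modulo scalars it is an orthonormal basis of $A_{[0,1]}$. By
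Lemma~\ref{L-dual} and induction on $n$, the ordered products $w$ and $w'$
formed from the sequences $(g_m)$ and $(g'_m)$ satisfy
$$ \tau(w'w^*)=\prod_{m=0}^{n-1}\tau(g_m^*g'_m) . $$
So up to scalars the vectors $w\xi$ form an orthonormal set of size $p^{4n}$,
each member occurring equally often. Thus $\Entp^s_\tau(\theta,G)=4\log p$, and
Theorem~\ref{T-product} gives $ht_\tau(\theta)\geq 2\log p$. A subspace which
approximates these vectors to within $\delta<1$ has dimension at least
$(1-\delta^2)p^{4n}$ \cite[Lemma 7.8]{Voi}, whence
$\Entp_L(\theta)\geq\Entp_{L,\tau}(\theta)\geq 4\log p$.

For the upper bounds, observe that the algebras $\theta^m(A_{W_r})$ with
$0\leq m<n$ all lie in
$$ B_{r,n}=\theta^{\lfloor n/2\rfloor}(A_{W_{r+n}})\cong M_{p^{2r+2n+1}} . $$
Since the local elements are dense, this gives $ht(\theta)\leq 2\log p$. For
product entropy we argue as in \cite[Prop.~6.3]{Ke}. In an ordered product of
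$n$ contractions from a fixed finite set of Lipschitz elements, replacing each
factor by its image under $E_{W_r}$ with $r=\lceil\sqrt{n}\rceil$ causes a
total error which tends to zero. The new product lies in $B_{r,n}$, which has
dimension $p^{4n+o(n)}$. Hence $\Entp_L(\theta)\leq 4\log p$.
\end{proof}

Our methods leave several questions open. For the Heisenberg chain we have not
determined the value of $ht(\alpha_1)$, nor whether $ht_\tau(\alpha_1)$ or the
Connes-Narnhofer-Thirring entropy of some invariant state is positive. For a
Hamiltonian whose only local conserved quantity is the energy,
Theorem~\ref{T-positive} gives no lower bound, although Theorem~\ref{T-dual}
suggests that the entropy should typically be positive there as well.

\end{document}
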